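\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SG}{\mathfrak S}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\calG}{\mathcal G}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\shuf}{\mathbin{\sqcup\mkern-3.2mu\sqcup}}

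\title[Irreducibility of quasisymmetric functions]
{Irreducibility of quasisymmetric functions from matroids,
generalized permutohedra, and labeled posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F(M)$ denote the Billera--Jia--Reiner quasisymmetric function of a matroid $M$.
We prove that $F(M)$ is irreducible if and only if $M$ is connected.
The same holds for every generalized permutohedron, and for Derksen's
$\calG$-invariant of every polymatroid.
Consequently, each of these invariants determines the invariants of the connected components.

McNamara--Ward (2014) asked whether the $P$-partition generating function $K_P$ of a
connected labeled poset is irreducible, and Liu--Weselcouch (2021) proved this for natural labelings.
We construct a linear functional that vanishes on products and is positive on $K_P$
for all connected naturally labeled posets of a given size.
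Its leading term is the volume of a polytope attached to $P$.
It follows that every positive linear combination of these functions is irreducible.
The construction also answers the question of McNamara--Ward when each strict edge
is the only edge joining its lower end to a smaller label.
For arbitrary labelings, their question is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many polynomial invariants in combinatorics turn direct sums into products,
and a basic problem is to decide whether they have any other factorizations.
If they have none, then classifying the objects with a given invariant
reduces to classifying the connected ones.
Merino--de Mier--Noy \cite{01MMN} proved that the Tutte polynomial of a connected matroid is irreducible,
and Barekat--Reiner--van Willigenburg \cite{09BRW} proved the same for the Schur function of a connected skew diagram.
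In this paper, we study this problem in the ring $\QSym$ of quasisymmetric functions over $\C$.

We begin by recalling the invariants under consideration.
The first is the $P$-partition generating function $K_P$ of a labeled poset $P$.
McNamara--Ward \cite{14MW} asked whether $K_P$ is irreducible whenever $P$ is connected
(see also \cite[Section 5.2]{14GR}).
The answer is affirmative for chains by Lam--Pylyavskyy \cite{08LP},
for skew diagrams by \cite{09BRW},
and for naturally labeled posets by Liu--Weselcouch \cite{21LW}.

The second invariant was introduced by Billera--Jia--Reiner \cite{09BJR}.
For a matroid $M$ on $[n]:=\{1,2,\ldots,n\}$, it is defined by
\[
F(M):=\sum_{f} x_{f(1)}x_{f(2)}\cdots x_{f(n)},
\]
where $f$ ranges over the maps $[n]\to\Z_{>0}$ for which $M$ has a unique basis of minimum $f$-weight.
It satisfies $F(M\oplus N)=F(M)F(N)$.
The definition extends to an invariant $F(\fp)$ of generalized permutohedra $\fp$,
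which includes the chromatic symmetric function of a graph
and its analogues for hypergraphs and building sets (see \cite{09BJR,17G,23AA}).
The function $F(\fp)$ is a sum of $P$-partition generating functions, one for each vertex of $\fp$.
Irreducibility does not pass to sums, so \cite{21LW} does not decide whether $F(\fp)$ is irreducible.
To our knowledge, this has not been decided even for matroids.

Our main purpose is to settle this problem.
Let $\fm$ be the ideal of quasisymmetric functions without constant term.

\begin{theorem}\label{Thm: intro}
Let $M$ be a nonempty matroid. Then the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item $M$ is connected.
\item $F(M)\notin\fm^2$.
\item $F(M)$ is irreducible in $\QSym$.
\end{enumerate}
\end{theorem}

Condition (b) says that $F(M)$ is not even a sum of products.
For general homogeneous functions this is stronger than irreducibility,
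as the Schur function $s_{(2,2)}=h_2^2-h_1h_3$ shows.

In Section~\ref{Sec: volume}, we define a linear functional $V$ on the shuffle algebra.
It vanishes on products and sends the $\calG$-invariant of a generalized permutohedron to its volume
(Proposition~\ref{Prop: V}).
The formula for $V$ is the divided symmetrization by which Postnikov \cite[Section 3]{09P}
expressed the volume of a permutohedron.
A different link between divided symmetrization and $\QSym$ was found by Nadeau--Tewari \cite{21NT}.

In Section~\ref{Sec: posets}, we apply $V$ to the shortest terms of the expansion of $K_P$
in the quasisymmetric power sums of \cite{20BDHMN}.
This expansion is due to Alexandersson--Sulzgruber \cite{21AS} and Liu--Weselcouch \cite{21LW},
and the idea of using its shortest terms to study irreducibility comes from \cite{21LW}.
We show that these terms form the $\calG$-invariant of a Minkowski sum of simplices
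(Proposition~\ref{Prop: shortest}).
Since volumes cannot cancel, we obtain a single functional that vanishes on $\fm^2$
and is positive on all connected naturally labeled posets of bounded size (Theorem~\ref{Thm: functional}).
Up to a sign, the argument works for a larger class of labelings, which we call tame.
This gives a new case of the question of McNamara--Ward (Corollary~\ref{Cor: MW}).
It does not answer that question in full, and Example~\ref{Ex: limit} shows why it cannot.

In Section~\ref{Sec: GP}, we determine the irreducible factorizations of $F(\fp)$ and $\calG(\fp)$
for all generalized permutohedra (Theorem~\ref{Thm: GP}) and deduce Theorem~\ref{Thm: intro}.
We also show that connected matroids with distinct pairs of size and rank
have algebraically independent invariants (Corollary~\ref{Cor: independent}).

\section{Preliminaries}

All algebras in this paper are over $\C$.
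We write $\SG_m$ for the symmetric group on $[m]$ and $e_1,\ldots,e_m$ for the standard basis of $\R^m$.

\subsection{Quasisymmetric functions and the shuffle algebra}\label{Subsec: QSym}

We refer to \cite{14GR} for the Hopf algebra $\QSym$.
We denote its coproduct by $\Delta$, its counit by $\epsilon$, and convolution by $*$.
By \cite{95MR}, $\QSym$ is a polynomial ring on homogeneous generators.
In particular, it is a unique factorization domain, and
\[
\ord(f):=\max\{c\ge 0\mid f\in\fm^c\}\qquad(f\ne0)
\]
satisfies $\ord(fg)=\ord(f)+\ord(g)$.
The factors of a nonzero homogeneous element are homogeneous.
Hence, \emph{a homogeneous element of order $1$ is irreducible}.

A linear functional $\nu$ on $\QSym$ is an \emph{infinitesimal character} if it vanishes on $\C+\fm^2$,
or equivalently, if $\nu(fg)=\nu(f)\epsilon(g)+\epsilon(f)\nu(g)$ for all $f,g$.
Let $\xi_1,\ldots,\xi_c$ be infinitesimal characters.
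For $J=\{j_1<\cdots<j_k\}\subseteq[c]$, put $\xi_J:=\xi_{j_1}*\cdots*\xi_{j_k}$, with $\xi_\emptyset:=\epsilon$.
Since $\Delta$ is an algebra homomorphism, we have the Leibniz rule
\begin{equation}\label{Eq: Leibniz}
\xi_{[c]}(f_1\cdots f_r)=\sum_{J_1\sqcup\cdots\sqcup J_r=[c]}\xi_{J_1}(f_1)\cdots\xi_{J_r}(f_r),
\end{equation}
where the sets $J_i$ may be empty.

Let $\Sh$ be the vector space with basis the words $[a_1,\ldots,a_m]$, where $m\ge0$ and $a_i\in\R$.
We grade it by length and equip it with the shuffle product $\shuf$.
It is also a polynomial ring on homogeneous generators \cite{79R},
so the definition of $\ord$ and the remarks following it apply to $\Sh$.

\subsection{Labeled posets}

A \emph{labeled poset} is a poset $P$ whose ground set is a finite set of positive integers.
An \emph{edge} of $P$ is a covering relation $p\lessdot q$.
It is \emph{weak} if $p<q$ as integers and \emph{strict} otherwise.
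Let $s(P)$ be the number of strict edges.
We say that $P$ is \emph{naturally labeled} if $s(P)=0$.
A \emph{$P$-partition} is a map $f:P\to\Z_{>0}$ with $f(p)\le f(q)$ for every edge $p\lessdot q$,
and with $f(p)<f(q)$ if this edge is strict. Put
\[
K_P:=\sum_{f:\,P\text{-partition}}\ \prod_{p\in P}x_{f(p)}.
\]

We use the following standard facts (see \cite[Section 5.2]{14GR} and \cite{14MW}).
The functions $K_P$ span $\QSym$, and $K_P$ is the product of the functions of the connected components of $P$.
Moreover,
\begin{equation}\label{Eq: coproduct}
\Delta(K_P)=\sum_{I:\text{ lower order ideal}}K_I\otimes K_{P\setminus I}.
\end{equation}
Let $\overline P$ be obtained from $P$ by reversing the order of the labels,
and let $P^{\rm op}$ be obtained by reversing the partial order.
There is a graded algebra involution $\psi$ of $\QSym$ with $\psi(K_P)=K_{\overline P}$.
The antipode $\mathsf S$ is a graded algebra automorphism with $\mathsf S(K_P)=(-1)^{|P|}K_{P^{\rm op}}$.

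\subsection{Generalized permutohedra}\label{Subsec: GP}

A polytope $\fp\subset\R^m$ is a \emph{generalized permutohedron}
if its normal fan is refined by the braid fan.
Thus, for each $\sigma\in\SG_m$, all linear forms $\lambda$ with
$\lambda_{\sigma(1)}<\cdots<\lambda_{\sigma(m)}$ are maximized on $\fp$ at the same vertex $v^\sigma$.
The class is closed under Minkowski sums, products, and negation.
It contains the simplices $\triangle_S:=\operatorname{conv}\{e_i\mid i\in S\}$
and the base polytopes of matroids and polymatroids (see \cite{09P,23AA}).
Define
\[
\calG(\fp):=\sum_{\sigma\in\SG_m}\big[v^\sigma_{\sigma(1)},\ldots,v^\sigma_{\sigma(m)}\big]\in\Sh .
\]
For the base polytope of a polymatroid, this is Derksen's invariant \cite{09D},
up to the automorphism of $\Sh$ that reverses words.
Next, define
\[
F(\fp):=\sum_f x_{f(1)}\cdots x_{f(m)}\in\QSym,
\]
where $f$ ranges over the maps $[m]\to\Z_{>0}$ that, viewed as linear forms, have a unique maximizer on $\fp$.
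Both definitions immediately give
\begin{equation}\label{Eq: products}
\calG(\fp\times\fq)=\calG(\fp)\shuf\calG(\fq)
\quad\text{and}\quad
F(\fp\times\fq)=F(\fp)F(\fq).
\end{equation}

The polytope $\fp$ lies in a hyperplane on which the sum of the coordinates is constant.
Let $\Vol(\fp)$ be its $(m-1)$-dimensional volume, normalized by $\Vol(\triangle_{[m]})=1$.

\begin{lemma}{\rm(cf. \cite{91L}, \cite[Section 19]{09P})}\label{Lem: Lawrence}
For a generalized permutohedron $\fp\subset\R^m$ and $\lambda\in\R^m$ with distinct coordinates,
\[
\Vol(\fp)=\sum_{\sigma\in\SG_m}
\frac{\langle\lambda,v^\sigma\rangle^{m-1}}{\prod_{k=1}^{m-1}(\lambda_{\sigma(k+1)}-\lambda_{\sigma(k)})}.
\]
\end{lemma}

\begin{proof}
If the normal fan of $\fp$ is the braid fan, then $\fp$ is simple.
The edges at $v^\sigma$ have the directions $e_{\sigma(k)}-e_{\sigma(k+1)}$, which form a lattice basis,
and the assertion is Lawrence's formula \cite{91L}.
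In general, apply this case to $\fp+t\fq$, where $\fq$ is the standard permutohedron, and let $t\to0^+$.
\end{proof}

\section{A volume functional on the shuffle algebra}\label{Sec: volume}

In this section, we show that the volume factors through $\calG$ by a functional that vanishes on products.
For $m\ge1$, define
\[
V([a_1,\ldots,a_m]):=\frac1{m!}\sum_{\tau\in\SG_m}
\frac{\big(a_1\tau(1)+\cdots+a_m\tau(m)\big)^{m-1}}{\prod_{k=1}^{m-1}\big(\tau(k+1)-\tau(k)\big)}.
\]
Let $V$ vanish on the empty word, and extend it linearly to $\Sh$.
For instance, $V([a])=1$ and $V([a,b])=(b-a)/2$.

\begin{proposition}\label{Prop: V}\hfill
\begin{enumerate}[label={\rm(\alph*)}]
\item $V(\calG(\fp))=\Vol(\fp)$ for every generalized permutohedron $\fp\subset\R^m$.
\item $V(\beta\shuf\gamma)=0$ for all nonempty words $\beta$ and $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By definition, $V(\calG(\fp))$ is a double sum over $\sigma,\tau\in\SG_m$.
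Substituting $\tau=\pi\sigma$, we obtain
\[
V(\calG(\fp))=\frac1{m!}\sum_{\pi\in\SG_m}\ \sum_{\sigma\in\SG_m}
\frac{\big(\sum_{i}\pi(i)\,v^\sigma_i\big)^{m-1}}{\prod_{k=1}^{m-1}\big(\pi(\sigma(k+1))-\pi(\sigma(k))\big)}.
\]
Each inner sum equals $\Vol(\fp)$, by Lemma~\ref{Lem: Lawrence} with $\lambda=(\pi(1),\ldots,\pi(m))$.

(b) Fix the lengths $b$ and $c$ of $\beta$ and $\gamma$.
Then $V(\beta\shuf\gamma)$ is a polynomial in the $b+c$ letters.
It therefore suffices to treat the case where both words are strictly increasing,
since such pairs form a nonempty open subset of $\R^{b+c}$.

Let $\fp_\beta\subset\R^b$ be the convex hull of the rearrangements of $\beta$.
Its vertices satisfy $v^\sigma_{\sigma(k)}=\beta_k$, so $\calG(\fp_\beta)=b!\,\beta$.
Likewise, $\calG(\fp_\gamma)=c!\,\gamma$.
By (a) and \eqref{Eq: products},
\[
b!\,c!\,V(\beta\shuf\gamma)=\Vol(\fp_\beta\times\fp_\gamma).
\]
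The right-hand side is the $(b+c-1)$-dimensional volume of a polytope of dimension $b+c-2$, so it is zero.
\end{proof}

\section{A positive infinitesimal character on labeled posets}\label{Sec: posets}

In this section, we transfer $V$ to $\QSym$ and evaluate it on $P$-partition generating functions.

\subsection{Tame posets and their source polytopes}

Let $P$ be a labeled poset.
We call the endpoint of an edge with the larger label its \emph{head} and the other endpoint its \emph{tail}.
Thus the head of a weak edge is its upper end, and the head of a strict edge is its lower end.
We write $q\to p$ if there is an edge with tail $q$ and head $p$.
A \emph{source} is an element that is not the head of any edge.
For $p\in P$, let $S(p)$ be the set of sources from which there is a directed path to $p$,
possibly of length $0$.
This set is nonempty.

\begin{definition}
A labeled poset is \emph{tame} if the head of each strict edge is the head of no other edge.
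\end{definition}

Every naturally labeled poset is tame, and its sources are its minimal elements.
If $P$ has $m$ sources, we identify them with $1,\ldots,m$ and define the \emph{source polytope}
\[
\Pi_P:=\sum_{p\in P}\triangle_{S(p)}\subset\R^m .
\]

\begin{lemma}\label{Lem: dimension}
If $P$ is connected, then $\Vol(\Pi_P)>0$.
\end{lemma}

\begin{proof}
Suppose that a linear form $\lambda$ is constant on $\Pi_P$.
Then it is constant on every summand $\triangle_{S(p)}$, say with value $\lambda(p)$.
If $q\to p$, then $S(q)\subseteq S(p)$, so $\lambda(q)=\lambda(p)$.
As $P$ is connected, $\lambda(p)$ does not depend on $p$.
Letting $p$ run over the sources gives $\lambda_1=\cdots=\lambda_m$.
Hence, $\dim\Pi_P=m-1$.
\end{proof}

\subsection{The shortest terms of the power sum expansion}

The functional in the next lemma is due to Liu--Weselcouch.
We include a proof in the form that we need.

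\begin{lemma}{\rm(cf. \cite{21LW})}\label{Lem: eta}
There is an infinitesimal character $\eta$ of $\QSym$ such that, for every tame poset $B$,
\[
\eta(K_B)=\begin{cases}(-1)^{s(B)}&\text{if $B$ has exactly one source,}\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\zeta(f):=f(1,0,0,\ldots)$.
For $f$ homogeneous of degree $d$, put
\[
\zeta_x(f):=x^d\zeta(f)\quad\text{and}\quad\zeta'(f):=(-1)^d\zeta(\psi(f)).
\]
These define algebra homomorphisms, and hence so does $\chi_x:=\zeta'*\zeta_x:\QSym\to\C[x]$.
By \eqref{Eq: coproduct}, every labeled poset $B$ satisfies
\[
\chi_x(K_B)=\sum_I(-1)^{|I|}x^{|B\setminus I|},
\]
where $I$ ranges over the lower order ideals such that
all edges within $I$ are strict and all edges within $B\setminus I$ are weak.

Such an ideal contains the head of every strict edge and the head of no weak edge.
Conversely, let $I$ be any subset with these two properties.
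If $p\lessdot q$ and $q\in I$, then this edge is strict, so $p\in I$.
Thus $I$ is a lower order ideal, and it satisfies the conditions on edges.
It follows that $\chi_x(K_B)=0$ if some element is the head of both a weak and a strict edge.
Otherwise,
\[
\chi_x(K_B)=(-1)^a x^b(x-1)^r,
\]
where $a$, $b$, and $r$ count the heads of strict edges, the heads of weak edges, and the sources, respectively.

If $B$ is nonempty, then its smallest label is a source, so $\chi_1(K_B)=0$.
Hence $\chi_1=\epsilon$, and $\eta:=\frac{d}{dx}\chi_x\big|_{x=1}$ is an infinitesimal character.
If $B$ is tame, then the displayed formula applies with $a=s(B)$, which gives the stated value.
\end{proof}

For $a\ge1$, let $\eta_a$ agree with $\eta$ in degree $a$ and vanish in all other degrees.
Each $\eta_a$ is an infinitesimal character. Define
\[
\Theta:\QSym\to\Sh,\qquad
f\mapsto\sum_{r\ge0}\ \sum_{a_1,\ldots,a_r\ge1}(\eta_{a_1}*\cdots*\eta_{a_r})(f)\,[a_1,\ldots,a_r].
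\]
By \eqref{Eq: Leibniz}, $\Theta$ is an algebra homomorphism.
Let $\Theta_r(f)$ denote the component of $\Theta(f)$ of length $r$.

\begin{proposition}\label{Prop: shortest}
Let $P$ be a nonempty tame poset with $m$ sources.
Then $\Theta_r(K_P)=0$ for $r<m$, and
\[
\Theta_m(K_P)=(-1)^{s(P)}\,\calG(\Pi_P).
\]
\end{proposition}

\begin{proof}
Iterating \eqref{Eq: coproduct}, we have
\[
\Theta_r(K_P)=\sum_\kappa\ \prod_{k=1}^r\eta\big(K_{\kappa^{-1}(k)}\big)\ 
\big[\,|\kappa^{-1}(1)|,\ldots,|\kappa^{-1}(r)|\,\big],
\]
where $\kappa$ ranges over the weakly order-preserving surjections $P\to[r]$.
Each fiber of $\kappa$ is convex in $P$.
So its edges are the edges of $P$ that it contains, and it is tame.
By Lemma~\ref{Lem: eta}, $\kappa$ contributes if and only if every fiber has exactly one source.
A source of $P$ is also a source of its fiber, so no $\kappa$ contributes when $r<m$.

Let $r=m$. Then $\kappa$ contributes if and only if
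\begin{enumerate}[label={\rm(\roman*)}]
\item there is $\sigma\in\SG_m$ such that $\kappa$ sends the source $\sigma(k)$ to $k$ for all $k$, and
\item for every non-source $p$, there is $q\to p$ with $\kappa(q)=\kappa(p)$.
\end{enumerate}
We claim that such a map satisfies
\begin{equation}\label{Eq: recursion}
\kappa(p)=\max\{\kappa(q)\mid q\to p\}\quad\text{for every non-source $p$.}
\end{equation}
We have two cases.
\begin{itemize}
\item All edges with head $p$ are weak.
Then $\kappa(q)\le\kappa(p)$ whenever $q\to p$, and (ii) gives \eqref{Eq: recursion}.
\item Some edge with head $p$ is strict.
By tameness, there is only one $q$ with $q\to p$, and again (ii) gives \eqref{Eq: recursion}.
\end{itemize}

Conversely, fix $\sigma\in\SG_m$.
By induction on the labels, (i) and \eqref{Eq: recursion} determine a unique map $\kappa$, namely
\[
\kappa(p)=\max\{k\mid\sigma(k)\in S(p)\}.
\]
This map is weakly increasing along weak edges and constant along strict edges.
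So it is order-preserving, and it satisfies (ii).
Every strict edge lies within a fiber, so $\kappa$ contributes with the sign $(-1)^{s(P)}$.

Finally, a linear form with $\lambda_{\sigma(1)}<\cdots<\lambda_{\sigma(m)}$
is maximized on $\triangle_{S(p)}$ at $e_{\sigma(\kappa(p))}$.
Therefore the vertex $v^\sigma$ of $\Pi_P$ is $\sum_p e_{\sigma(\kappa(p))}$,
and $v^\sigma_{\sigma(k)}=|\kappa^{-1}(k)|$.
Summing over $\sigma$ completes the proof.
\end{proof}

\subsection{Positivity and irreducibility}

For $r\ge1$, put $\nu_r:=V\circ\Theta_r$.
We are now ready to state the main result of this section.

\begin{theorem}\label{Thm: functional}\hfill
\begin{enumerate}[label={\rm(\alph*)}]
\item Each $\nu_r$ is an infinitesimal character of $\QSym$.
\item If $P$ is a connected tame poset with $m$ sources, then $\nu_r(K_P)=0$ for $r<m$, and
\[
(-1)^{s(P)}\nu_m(K_P)=\Vol(\Pi_P)>0.
\]
\item For each $n\ge1$, there is an infinitesimal character $\nu$ such that
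$(-1)^{s(P)}\nu(K_P)>0$ for all connected tame posets $P$ with at most $n$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Clearly $\nu_r(1)=0$.
If $f,g\in\fm$, then the empty word occurs in neither $\Theta(f)$ nor $\Theta(g)$.
So $\Theta_r(fg)$ is a linear combination of shuffles of two nonempty words,
and Proposition~\ref{Prop: V}(b) gives $\nu_r(fg)=0$.

(b) Combine Proposition~\ref{Prop: shortest}, Proposition~\ref{Prop: V}(a), and Lemma~\ref{Lem: dimension}.

(c) Let $\nu:=\sum_{r=1}^n t^r\nu_r$.
For each poset $P$ in question, $(-1)^{s(P)}\nu(K_P)$ is a real polynomial in $t$,
and its lowest nonzero coefficient is positive by (b).
Only finitely many such polynomials occur, so any sufficiently small $t>0$ will do.
\end{proof}

\begin{corollary}\label{Cor: sums}
Let $P_1,\ldots,P_l$ be tame posets with $n\ge1$ elements, and let $b_1,\ldots,b_l>0$.
Let $c$ be the least number of connected components of any $P_i$. Then
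\[
f:=\sum_{i=1}^l(-1)^{s(P_i)}\,b_i\,K_{P_i}
\]
is nonzero and has order $c$.
In particular, if some $P_i$ is connected, then $f$ is irreducible.
\end{corollary}

\begin{proof}
Every summand lies in $\fm^c$.
Take $\nu$ as in Theorem~\ref{Thm: functional}(c), and let $\nu^{*c}$ be its $c$th convolution power.
For $f_1,\ldots,f_r\in\fm$, the rule \eqref{Eq: Leibniz} gives
\[
\nu^{*c}(f_1\cdots f_r)=
\begin{cases}
c!\,\nu(f_1)\cdots\nu(f_c)&\text{if }r=c,\\
0&\text{if }r>c.
\end{cases}
\]
Thus $\nu^{*c}$ vanishes on $\fm^{c+1}$, and in particular on the summands with more than $c$ components.
The components of a tame poset are tame, and $s$ is additive over components.
So $\nu^{*c}$ is positive on the remaining summands.
Hence $\nu^{*c}(f)>0$, and $f\notin\fm^{c+1}$.
\end{proof}

For $l=1$ and $s(P_1)=0$, this recovers the irreducibility theorem of \cite{21LW}.
Allowing strict edges, we obtain the following.

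\begin{corollary}\label{Cor: MW}
Let $P$ be a connected labeled poset satisfying one of the following conditions.
\begin{enumerate}[label={\rm(\alph*)}]
\item No strict edge has the same head as another edge.
\item No weak edge has the same head as another edge.
\item No weak edge has the same tail as another edge.
\item No strict edge has the same tail as another edge.
\end{enumerate}
Then $K_P\notin\fm^2$. In particular, $K_P$ is irreducible.
\end{corollary}

\begin{proof}
Case (a) is Corollary~\ref{Cor: sums}.
Passing to $P^{\rm op}$ exchanges weak and strict edges and preserves heads.
Passing to $\overline P$ exchanges weak and strict edges and also exchanges heads and tails.
The automorphisms $\mathsf S$ and $\psi$ preserve $\fm^2$, so the other cases follow from (a).
\end{proof}

\begin{example}
Let $P$ be the poset on $[6]$ with the edges
\[
3\lessdot1\lessdot6,\qquad 4\lessdot2\lessdot5,\qquad 3\lessdot5,\qquad 4\lessdot6 .
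\]
Its Hasse diagram is a hexagon.
The strict edges are $3\lessdot1$ and $4\lessdot2$, and $P$ is tame with sources $1$ and $2$.
We have $S(3)=\{1\}$, $S(4)=\{2\}$, and $S(5)=S(6)=\{1,2\}$.
So $\Pi_P$ is the segment from $(2,4)$ to $(4,2)$.
Therefore $\Theta_2(K_P)=2\,[2,4]$ and $\nu_2(K_P)=2$.
\end{example}

The conclusion $K_P\notin\fm^2$ fails for general labelings, even for posets without three-element chains.

\begin{example}\label{Ex: limit}
Let $P$ be the connected poset on $[6]$ with the edges
\[
1\lessdot3,\quad 5\lessdot3,\quad 5\lessdot2,\quad 4\lessdot2,\quad 4\lessdot6,\quad 1\lessdot6 .
\]
The permutation $(1\,2)(3\,4)(5\,6)$ is an isomorphism $P\to P^{\rm op}$ that sends heads to heads.
So $K_{P^{\rm op}}=K_P$, and hence $\mathsf S(K_P)=K_P$.
On the other hand, $\mathsf S(f)\equiv-f\pmod{\fm^2}$ for all $f\in\fm$.
Therefore $K_P\in\fm^2$, and every infinitesimal character vanishes on $K_P$.
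\end{example}

\section{Irreducible factorizations for generalized permutohedra and matroids}\label{Sec: GP}

\subsection{Generalized permutohedra}

Let $\fp\subset\R^n$ be a generalized permutohedron, and let $c:=n-\dim\fp$.
The normal cone of $\fp$ at a vertex $v$ has the form
\[
\{\lambda\in\R^n\mid\lambda_i\le\lambda_j\text{ whenever }i\preceq_{P_v}j\}
\]
for a poset $P_v$ on $[n]$ (see \cite[Section 3]{08PRW}).
A linear form has $v$ as its unique maximizer if and only if it is strictly increasing on $P_v$.
Relabel each $P_v$ naturally, and call the result $\widehat P_v$.
Since $\psi$ exchanges weak and strict edges, we obtain
\begin{equation}\label{Eq: vertices}
\psi(F(\fp))=\sum_{v:\text{ vertex of }\fp}K_{\widehat P_v}
\end{equation}
(cf. \cite{09BJR}).

The lineality space of the normal cone at $v$ consists of the forms that are constant on $\fp$,
so it has dimension $c$ and does not depend on $v$.
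It also has as a basis the indicator vectors of the connected components of $P_v$.
Hence, all the posets $P_v$ have the same $c$ components $E_1,\ldots,E_c$.

Let $\fp_i$ be the projection of $\fp$ to $\R^{E_i}$.
If $\sigma$ and $\sigma'$ differ by exchanging two adjacent entries $a$ and $b$,
then $v^\sigma-v^{\sigma'}$ is a multiple of $e_a-e_b$.
This multiple is zero unless $a$ and $b$ lie in the same $E_i$.
So the $E_i$-coordinates of $v^\sigma$ depend only on the order that $\sigma$ induces on $E_i$.
This gives the well-known decomposition
\[
\fp=\fp_1\times\cdots\times\fp_c
\]
into generalized permutohedra with $\dim\fp_i=|E_i|-1$.
We call $\fp_1,\ldots,\fp_c$ the \emph{components} of $\fp$.

\begin{theorem}\label{Thm: GP}
Let $\fp$ be a generalized permutohedron with components $\fp_1,\ldots,\fp_c$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $F(\fp)=F(\fp_1)\cdots F(\fp_c)$ is a factorization into irreducibles of $\QSym$,
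and $\ord F(\fp)=c$.
\item $\calG(\fp)=\calG(\fp_1)\shuf\cdots\shuf\calG(\fp_c)$ is a factorization into irreducibles of $\Sh$,
and $\ord\calG(\fp)=c$.
\item If $F(\fp)=F(\fq)$, then $\fq$ has $c$ components, and they can be numbered so that
$F(\fp_i)=F(\fq_i)$ for all $i$. The same statement holds for $\calG$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{Eq: products} and the additivity of $\ord$, we may assume $c=1$ in (a) and (b).
It then suffices to show that the order is $1$.

(a) Every $\widehat P_v$ is connected and naturally labeled.
By \eqref{Eq: vertices} and Corollary~\ref{Cor: sums}, $\psi(F(\fp))$ has order $1$, and hence so does $F(\fp)$.

(b) By Proposition~\ref{Prop: V}(a), $V(\calG(\fp))=\Vol(\fp)>0$.
By Proposition~\ref{Prop: V}(b), $V$ vanishes on all elements of order at least $2$.

(c) By unique factorization, the components can be matched so that their invariants are proportional.
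Matched components have the same number $d$ of coordinates.
Every injective $f$ has a unique maximizer, so $x_1x_2\cdots x_d$ has the coefficient $d!$
in both $F(\fp_i)$ and $F(\fq_i)$.
Similarly, the coefficients of each of $\calG(\fp_i)$ and $\calG(\fq_i)$ sum to $d!$.
In either case, the constant of proportionality is $1$.
\end{proof}

\begin{example}
Let $H$ be a hypergraph on $[n]$ with nonempty edges, and let $\fp_H:=\sum_{S\in H}\triangle_S$.
Then $F(\fp_H)$ enumerates the colorings of $[n]$ in which every edge has a unique vertex of largest color.
The forms that are constant on $\fp_H$ are those that are constant on each connected component of $H$.
So $F(\fp_H)$ is irreducible if and only if $H$ is connected.
This applies in particular to the nestohedra studied in \cite{17G}.
\end{example}

\begin{remark}
Theorem~\ref{Thm: GP}(b) says that the $\calG$-invariant of a connected polymatroid is irreducible.
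For matroids, this can also be deduced from Crapo's $\beta$-invariant,
because $\calG$ specializes to the Tutte polynomial \cite{09D}.
\end{remark}

\subsection{Matroids}

Let $M$ be a matroid on $[n]$ with base polytope $\fp_M$.
A basis of minimum weight corresponds to a maximizing vertex of $-\fp_M$, so $F(M)=F(-\fp_M)$.
It is well known that $n-\dim\fp_M$ is the number of connected components of $M$
(see \cite[Proposition 2.4]{05FS}).

\begin{proof}[Proof of Theorem~\ref{Thm: intro}]
By Theorem~\ref{Thm: GP}(a), the number of connected components of $M$
equals both the order of $F(M)$ and the number of its irreducible factors, counted with multiplicity.
\end{proof}

We close this section by computing the first nonzero value of the functionals $\nu_r$ on a matroid.
For a basis $B$ and $e\notin B$, let $C(e,B)$ be the unique circuit contained in $B\cup\{e\}$.

\begin{corollary}\label{Cor: independent}\hfill
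\begin{enumerate}[label={\rm(\alph*)}]
\item Let $M$ be a connected matroid of rank $m$ with at least two elements.
Then $\nu_r(\psi(F(M)))=0$ for $r<m$, and
\[
\nu_m(\psi(F(M)))=\sum_{B:\text{ basis}}\Vol\Big(\sum_{e\notin B}\triangle_{C(e,B)\setminus\{e\}}\Big)>0,
\]
where the polytope indexed by $B$ is taken in $\R^B$.
\item Let $M_1,\ldots,M_l$ be connected matroids, each with at least two elements.
If no two of them have both the same size and the same rank,
then $F(M_1),\ldots,F(M_l)$ belong to a set of free generators of $\QSym$.
In particular, they are algebraically independent.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) A basis $B$ is the unique basis of minimum $f$-weight if and only if
$f(b)<f(e)$ for all $e\notin B$ and $b\in C(e,B)\setminus\{e\}$.
So these pairs $b\lessdot e$ are the edges of the poset at the corresponding vertex of $-\fp_M$.
Since $M$ has no loops, the minimal elements of this poset are exactly the elements of $B$.
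After natural relabeling, its source polytope is a translate of the polytope in the statement.
Now apply \eqref{Eq: vertices} and Theorem~\ref{Thm: functional}(b).

(b) We first show that the $F(M_i)$ are linearly independent modulo $\fm^2$.
Since $\fm^2$ is a homogeneous ideal, it suffices to consider a relation among matroids of the same size.
Their ranks are distinct.
Let $m$ be the smallest rank that occurs with a nonzero coefficient.
By (a), $\nu_m\circ\psi$ is nonzero on that term and zero on the other terms.
It also vanishes on $\fm^2$, which is a contradiction.

Thus the $F(M_i)$ extend to a homogeneous basis of $\fm/\fm^2$.
In a graded polynomial ring, homogeneous representatives of such a basis form a set of free generators.
\end{proof}

\begin{example}
The uniform matroid $U_{m,n}$ with $0<m<n$ has $C(e,B)\setminus\{e\}=B$ for all $B$ and $e$. Hence
\[
\nu_m(\psi(F(U_{m,n})))=\binom nm(n-m)^{m-1}.
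\]
\end{example}

\section{Further avenues}

\begin{enumerate}
\item
Suppose that no element of $P$ is the head of both a weak and a strict edge.
This holds for every labeling of a poset without three-element chains.
The recursion \eqref{Eq: recursion} then remains valid if $\max$ is replaced by $\min$ at the heads of strict edges,
but its solutions need not describe the vertices of a convex polytope.
When is $\nu_m(K_P)$ nonzero in this generality?

\item
By Example~\ref{Ex: limit}, a complete answer to the question of McNamara--Ward
must deal with connected posets $P$ such that $\ord(K_P)\ge2$.
It would be interesting to have a combinatorial formula for $\ord(K_P)$.
\end{enumerate}

\end{document}
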